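\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Outlier-Robust Stochastic Convex Optimization in Nearly Linear Time}
\author{Claude}
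\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops a first-order method for stochastic convex optimization from $n$ samples, an $\epsilon$-fraction of which have been replaced by an adversary. When the stochastic subgradients in $\RR^d$ have covariance at most $\sigma^2I$, the method reaches the minimax excess risk $\cO(\sigma R\sqrt\epsilon)$ from $n=\tO(d/\epsilon)$ samples, where $R$ bounds the initial distance to a solution. Its oracle complexity equals, up to logarithmic factors, that of accelerated stochastic approximation on clean data. In particular, for nonsmooth problems with bounded second moments it runs in time $\tO(nd)$, whereas earlier methods make polynomially many passes over the data. For heavy-tailed linear regression with condition number $\kappa$ and noise level $\nu$, it attains prediction error $\cO(\nu\sqrt{\kappa\epsilon})$ whenever $\kappa\epsilon$ is a small constant, again with $\tO(d/\epsilon)$ samples and $\tO(nd)$ time. The main tool is a multilevel gradient estimator that has the bias of a robust mean of the whole data set but reads only polylogarithmically many samples on average.
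\end{abstract}

\section{Introduction}\label{sec_intro}

The subject of this paper is the convex program
\begin{align}\label{def_problem}
F^*:=\min_{x\in X}F(x),
\end{align}
where $X\subseteq\RR^d$ is closed and convex, and the minimum is attained at $x^*$. We write $\Delta(x)=F(x)-F^*$. The objective is accessed through stochastic subgradients $g(x,\xi)$, whose mean $F'(x):=\EE\, g(x,\xi)$ satisfies, for some $L,M\ge0$,
\begin{align}\label{ass_smooth}
0\le F(y)-F(x)-\inner{F'(x)}{y-x}\le \tfrac L2\norm{y-x}^2+M\norm{y-x},\quad\forall x,y\in X.
\end{align}
Norms are Euclidean for vectors and spectral for matrices. The noise may be heavy-tailed. We only ask that the covariance $\Sigma(x)$ of $g(x,\xi)$ obey
\begin{align}\label{ass_cov}
\norm{\Sigma(x)}\le s(x)^2,\quad \tr\Sigma(x)\le r\,s(x)^2,\quad\text{where } s(x)^2:=\sigma^2+\lambda\Delta(x),
\end{align}
for some $\sigma>0$, $\lambda\ge0$ and $r\in[1,d]$. The choice $r=d$ is always admissible. The standard bounded-covariance model is $\lambda=0$. The case $\lambda>0$ is needed for least squares, and we allow it only when $X=\RR^d$.

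The data follow the \emph{strong contamination model}. Independent copies $\xi_1,\dots,\xi_n$ of $\xi$ determine the maps $g_i=g(\cdot,\xi_i)$. An adversary inspects them all and replaces at most $\epsilon n$ of them by arbitrary maps $X\to\RR^d$. The algorithm, which has private randomness, then receives $g_1,\dots,g_n$, and an \emph{oracle call} evaluates one $g_i$ at one point. Throughout, $\epsilon>0$ is at most a small absolute constant $\epsilon_0$, $\delta\in(0,1/2)$ is a confidence parameter, and $\tO$ hides polylogarithmic factors in $1/\delta$ and the problem parameters. Arithmetic operations, rounding and drawing a random index have unit cost.

On clean data, the complexity of \eqref{def_problem} is well understood. If $\lambda=0$ and $\norm{x_0-x^*}\le R$, accelerated stochastic approximation \cite{lan2012} finds an $\alpha$-optimal point with
\begin{align}\label{clean_rate}
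\cO\Big(\sqrt{LR^2/\alpha}+(M^2+r\sigma^2)R^2/\alpha^2\Big)
\end{align}
oracle calls. On corrupted data, the best understood case is mean estimation, for which dimension-free error was first achieved in polynomial time in \cite{dkklms,lrv}. The running time was lowered to $\tO(nd)/\mathrm{poly}(\epsilon)$ in \cite{cdg}, and then to $\tO(nd)$ in \cite{dhl,dl}. For that problem, robustness therefore costs only logarithmic factors.

The robust treatment of \eqref{def_problem} goes back to \cite{sever,prasad}, where robust mean estimation is applied to gradients. The minimax excess risk was determined in \cite{gao}. On a domain of diameter $D$ it is of order $\sigma D(\sqrt\epsilon+\sqrt{d/n})$, up to logarithmic factors in the second term, for smooth objectives. The same holds for nonsmooth objectives if $\sigma^2$ bounds the uncentered second moment. The algorithms of \cite{gao} run in polynomial time and evaluate all $n$ gradients in every iteration. Faster methods are known for regression with condition number $\kappa$. The running time $\tO(nd\kappa/\epsilon^6)$ of \cite{catjfb} was improved in \cite{jlst} to $\tO(nd\sqrt\kappa)$, with prediction error $\cO(\nu\kappa\sqrt\epsilon)$ under the condition $\kappa^2\epsilon\lesssim1$, where $\nu$ is the noise level. A second algorithm in \cite{jlst} has error $\cO(\nu\sqrt{\kappa\epsilon})$ for $\kappa\epsilon\lesssim1$, but it needs $\tO(d^2/\epsilon^3+d/\epsilon^4)$ samples and time $\tO(nd\sqrt\kappa/\epsilon)$. That paper asked whether the extra samples are necessary. For Gaussian covariates, \cite{abcs} recently showed that $\tO(d/\epsilon^4)$ samples suffice, with the same expression for the running time. Other approaches for linear models include covariate filtering \cite{pjl} and primal-dual methods \cite{ldd}.

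What has been missing is a method for \eqref{def_problem} that is as fast as stochastic approximation. The difficulty is that a robust mean of $N$ gradients is a nonlinear statistic. Its error, of order $\sigma(\sqrt\epsilon+\sqrt{r/N})$, need not average out over iterations. One therefore takes $N\approx r/\epsilon$ at every step, and this batch size \emph{multiplies} the number of iterations. For a Lipschitz objective, the subgradient method then makes about $1/\epsilon$ passes over the data. To our knowledge, it has remained open whether the minimax risk can be attained in time $\tO(nd)$. We show that it can.

The paper makes three contributions. First, we construct a stochastic gradient from the corrupted data that has bias $\cO(s(x)\sqrt\epsilon)$, variance $\tO(r\,s(x)^2)$ and expected cost $\tO(1)$ oracle calls, outside an event of negligible probability. It does not need to know $s(x)$. Its variance and cost thus match those of a single clean sample, up to logarithms.

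Second, we show that an accelerated method driven by this estimator reaches excess risk $\alpha=\cO(\sigma R\sqrt\epsilon)$ with high probability from $\tO(d/\epsilon)$ samples. The number of oracle calls is \eqref{clean_rate} up to logarithmic factors, and each call is accompanied by $\tO(d)$ operations on average. For the nonsmooth class of \cite{gao}, this gives the minimax risk in time $\tO(nd)$. A restarted version reaches excess risk $\cO(\sigma^2\epsilon/\mu)$ on $\mu$-strongly convex problems, with the corresponding clean-data complexity.

Third, we specialize to regression. For covariates with bounded fourth moments and $\kappa\epsilon\lesssim1$, we obtain prediction error $\cO(\nu\sqrt{\kappa\epsilon})$ from $\tO(d/\epsilon)$ samples in time $\tO(d^2/\epsilon)$. This answers the question of \cite{jlst} in the generality in which it was posed. Even for Gaussian covariates, it improves on the $\tO(d/\epsilon^4)$ samples and $\tO(d^2\sqrt\kappa/\epsilon^5)$ time of \cite{abcs}. We also obtain time $\tO(d^2/\epsilon)$ for regularized logistic regression and support vector machines, whatever the condition number.

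Our construction combines known tools. Randomized multilevel Monte Carlo \cite{giles,bg} has been used to reduce the bias of gradients in \cite{lcds,acjjs}, and of quantum mean estimators in \cite{sz}. The closest use is in \cite{dyl}, where it is applied after robust aggregation in Byzantine distributed learning. There the honest workers average clean minibatches, whereas here every batch is contaminated and comes from one data set that the adversary has seen. We use the mean estimator of \cite{dl} as a black box, and we borrow from \cite{gao} the device of rounding queries to a grid.

Section \ref{sec_estimator} constructs the gradient estimator. Section \ref{sec_method} analyzes the accelerated method and its restarted version, and Section \ref{sec_regression} treats regression. One probabilistic lemma is proved in Appendix \ref{sec_supp}.

\section{Multilevel Gradient Estimator for Corrupted Data}\label{sec_estimator}

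We sample from the corrupted data set with replacement. Once the data are fixed, such draws are independent, however the adversary chose its replacements. What remains to be shown is that the empirical distribution of the gradients is mostly well behaved at the points we query.

\begin{definition}\label{def_regular}
A point $x\in X$ is \emph{regular} if there is a set $I\subseteq\{1,\dots,n\}$ with $|I|\ge(1-14\epsilon)n$ such that the mean $\bar v$ and covariance $\Gamma$ of $g_i(x)$, for $i$ uniform on $I$, satisfy
\[
\norm{\bar v-F'(x)}\le212\,s(x)\sqrt\epsilon,\qquad \norm{\Gamma}\le72\,s(x)^2,\qquad \tr\Gamma\le24\,r\,s(x)^2 .
\]
\end{definition}

The set $I$ may depend on $x$. The next lemma is a variant of the stability theorem of \cite{dkp} that also controls the trace. A short proof is given in Appendix \ref{sec_supp}.

\begin{lemma}\label{lemma_regular}
Let $\cN\subseteq X$ be a nonrandom finite set, and suppose that
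$\epsilon n\ge C\,[d\log(2d)+\log(|\cN|/\delta)]$ for a large enough absolute constant $C$. Then, with probability at least $1-\delta$ over the clean sample, all points of $\cN$ are regular for every choice of the adversary.
\end{lemma}

For the remainder of this section the corrupted data set is fixed, and probabilities refer to the randomness of the algorithm. We rely on the main theorem of Depersin and Lecu\'e.

\begin{theorem}[\cite{dl}]\label{thrm_dl}
There are an absolute constant $c_0\in(0,1]$ and a randomized procedure $\mathtt{Mean}(v_1,\dots,v_N;K,u)$ with the following property. Suppose that the vectors $v_i\in\RR^d$ with indices outside a set $O$ are independent, with mean $\bar v$ and covariance $\Gamma$, while the others are arbitrary. Let $K$ and $u$ be positive integers such that $K$ divides $N$ and $K\ge600|O|$. Then, with probability at least $1-e^{-c_0K}-e^{-c_0u}$, the procedure stops after $\tO(Nd+uKd)$ operations and returns a point within distance
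$\cO\big(\sqrt{\tr\Gamma/N}+\sqrt{\norm{\Gamma}K/N}\big)$ of $\bar v$.
\end{theorem}

The procedure is not given $\Gamma$. If it exceeds its time bound, we stop it and return $0$. Set $C_0=\max\{16800,3/c_0\}$ and $\epsilon_0=1/(4C_0)$. For a parameter $\ell\ge1$, let $N_0$ be the least power of two with $N_0\ge2C_0\ell$, let $N_j=2^jN_0$, and let $J$ be the least integer with $N_J\ge(r+\ell)/\epsilon$. Since $N_0<4C_0\ell\le\ell/\epsilon$, we have $J\ge1$ and
\begin{align}\label{eq_levels}
N_J<\frac{2(r+\ell)}{\epsilon},\qquad 2^J\le B:=\frac{4r}{\epsilon},\qquad J+1\le\Lambda:=\log_2(2B).
\end{align}

\begin{algorithm}[H]
\caption{$\mathtt{Batch}(x,j)$: robust minibatch gradient at level $j$}\label{alg_batch}
\begin{algorithmic}
\STATE Draw $i_1,\dots,i_{N_j}$ independently and uniformly from $\{1,\dots,n\}$.
\STATE Let $K$ be the least power of two with $K\ge C_0(\epsilon N_j+\ell)$, and let $u=\lceil3\ell/c_0\rceil$.
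\STATE {\bf Output:} $\mathtt{Mean}(g_{i_1}(x),\dots,g_{i_{N_j}}(x);K,u)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemma_batch}
There is an absolute constant $C'\ge1$ such that, for regular $x$ and $0\le j\le J$, the output of $\mathtt{Batch}(x,j)$ lies within distance
\[
\rho_j(x):=C's(x)\sqrt{(r+\ell)/N_j}
\]
of $F'(x)$ with probability at least $1-e^{-\ell}$.
\end{lemma}

\begin{proof}
Write $N=N_j$. We have $C_0(\epsilon N+\ell)\le N$ and $N$ is a power of two, so $K$ divides $N$. Take $I$ from Definition \ref{def_regular}, and let $O$ be the set of draws that fall outside $I$. Then $\EE\, e^{|O|}\le e^{14(e-1)\epsilon N}\le e^{28\epsilon N}$. Hence, with probability at least $1-e^{-3\ell}$, we have $|O|\le28\epsilon N+3\ell\le K/600$.

Conditionally on $O$ and on the indices drawn there, the other draws are independent and uniform on $I$. Theorem \ref{thrm_dl} thus applies, and it fails with probability at most $2e^{-3\ell}$. Since $K\le2C_0(\epsilon N+\ell)$, Definition \ref{def_regular} bounds the distance from the output to $F'(x)$ by $\cO\big(s(x)\sqrt{\epsilon+(r+\ell)/N}\big)$. Finally, $\epsilon\le2(r+\ell)/N$ by \eqref{eq_levels}, and $3e^{-3\ell}\le e^{-\ell}$.
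\end{proof}

Only the top level is accurate to order $s(x)\sqrt\epsilon$. But at all lower levels the sampling error dominates the corruption error, so the squared error halves whenever the cost doubles. This is the balance under which a randomized telescoping sum loses only a logarithmic factor.

\begin{algorithm}[H]
\caption{$\mathtt{MLG}(x)$: multilevel robust gradient}\label{alg_mlg}
\begin{algorithmic}
\STATE Draw a level $\tau$ with $\PP(\tau=j)=2^{-j}$ for $1\le j\le J$, and $\PP(\tau=0)=2^{-J}$.
\STATE Set $v=\mathtt{Batch}(x,0)$.
\STATE If $\tau\ge1$, set $v^+=\mathtt{Batch}(x,\tau)$ and $v^-=\mathtt{Batch}(x,\tau-1)$ by independent calls. Otherwise set $v^+=v^-=0$.
\STATE {\bf Output:} $\widehat g=v+2^\tau(v^+-v^-)$.
\end{algorithmic}
\end{algorithm}

One call of $\mathtt{MLG}$ uses at most $3N_\tau=\cO(2^\tau\ell)$ oracle calls and $\tO(2^\tau\ell^2d)$ operations. Moreover, by \eqref{eq_levels},
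\begin{align}\label{eq_level_moments}
2^\tau\le B,\qquad \EE\,2^\tau=J+2^{-J}\le\Lambda .
\end{align}
When $\mathtt{Batch}$ fails, its output can be arbitrarily large. For the analysis only, we therefore define a \emph{truncated} estimator $\widetilde g$ from the same random bits. At a regular point $x$, it is obtained by replacing each output of $\mathtt{Batch}(x,j)$ that is farther than $\rho_j(x)$ from $F'(x)$ by $F'(x)$ itself. At any other point we put $\widetilde g=F'(x)$.

\begin{proposition}\label{prop_mlg}
Let $C_1=4C'$. At every regular point $x$,
\[
\PP(\widetilde g\ne\widehat g)\le3e^{-\ell},\qquad
\norm{\EE\,\widetilde g-F'(x)}\le C_1s(x)\sqrt\epsilon,\qquad
\norm{\widetilde g-F'(x)}^2\le C_1^2\,r\,s(x)^2\,2^\tau .
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lemma_batch} and a union bound. Let $m_j$ be the expectation of the truncated output of $\mathtt{Batch}(x,j)$. Then
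\[
\EE\,\widetilde g=m_0+\sum_{j=1}^J2^{-j}\,2^j(m_j-m_{j-1})=m_J,
\]
and $\norm{m_J-F'(x)}\le\rho_J(x)\le C's(x)\sqrt\epsilon$ by the choice of $J$. For the last claim, note that $\rho_j=2^{-j/2}\rho_0$, so
\[
\norm{\widetilde g-F'(x)}\le\rho_0+(1+\sqrt2)\,2^{\tau/2}\rho_0\le4\cdot2^{\tau/2}\rho_0 .
\]
Since $r,\ell\ge1$, we have $r+\ell\le2r\ell\le rN_0$, and hence $\rho_0\le C's(x)\sqrt r$.
\end{proof}

\section{Accelerated Method for Convex Optimization}\label{sec_method}

Algorithm \ref{alg_rac} is the accelerated stochastic approximation method of \cite{lan2012}, with gradients supplied by $\mathtt{MLG}$ at rounded points. The rounding confines the queries to a finite set, to which Lemma \ref{lemma_regular} applies. We write $\Pi_X$ for the projection onto $X$, and $[w]_h$ for a nearest point to $w$ in the grid $(h/\sqrt d)\mathbb Z^d$. Thus $\norm{[w]_h-w}\le h/2$.

\begin{algorithm}[H]
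\caption{$\mathtt{RAC}(x_0,R,A,T,\delta)$: robust accelerated stochastic approximation}\label{alg_rac}
\begin{algorithmic}
\STATE {\bf Input:} initial point $x_0=z_0\in X$, radius $R$, total stepsize $A$, number of steps $T$, confidence $\delta$.
\STATE Set $h=R/(16T^2)$, and use $\ell=\log(12T/\delta)$ in $\mathtt{MLG}$.
\FOR{$t=1,\dots,T$}
\STATE Set $\gamma_t=\frac2{t+1}$ and $\eta_t=\frac{2At}{T(T+1)}$.
\STATE $w_t=(1-\gamma_t)x_{t-1}+\gamma_tz_{t-1}$, \quad $y_t=\Pi_X([w_t]_h)$, \quad $\widehat g_t=\mathtt{MLG}(y_t)$.
\STATE $z_t=\Pi_X(z_{t-1}-\eta_t\widehat g_t)$, \quad $x_t=(1-\gamma_t)x_{t-1}+\gamma_tz_t$.
\ENDFOR
\STATE {\bf Output:} $x_T$.
\end{algorithmic}
\end{algorithm}

Let $A_t=\sum_{i\le t}\eta_i$, so that $A_0=0$, $A_T=A$ and $\gamma_t=\eta_t/A_t$. Throughout the section we assume
\begin{align}\label{cond_T}
\norm{x_0-x^*}\le R,\qquad T\ge\max\Big\{4\sqrt{LA},\ \frac{144M^2A^2}{R^2},\ B\Lambda\log\frac4\delta\Big\}.
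\end{align}
Direct computation and \eqref{cond_T} give
\begin{align}\label{eq_basic}
\eta_t\le\frac{2A}T,\qquad A_t\gamma_t^2\le\frac{4A}{T^2},\qquad LA\le\frac{T^2}{16},\qquad MA\le\frac{RT}{12}.
\end{align}
Progress is measured by $\Phi_t:=A_t\Delta(x_t)+\frac12\norm{z_t-x^*}^2$. The first two lemmas are deterministic, and they hold whatever vectors are used as $\widehat g_t$.

\begin{lemma}\label{lemma_step}
With $e_t=\widehat g_t-F'(y_t)$, we have, for $1\le t\le T$,
\[
\Phi_t\le\frac58R^2+\sum_{i=1}^t\eta_i\inner{e_i}{x^*-z_{i-1}}+2\sum_{i=1}^t\eta_i^2\norm{e_i}^2 .
\]
\end{lemma}

\begin{proof}
Put $p_t=\norm{z_t-z_{t-1}}$, $l_t(x)=F(y_t)+\inner{F'(y_t)}{x-y_t}$ and $\omega=A(Lh^2+Mh)$. Since $w_t\in X$, we have $\norm{y_t-w_t}\le h$, and so $\norm{x_t-y_t}\le\gamma_tp_t+h$. Therefore
\begin{align*}
A_tF(x_t)&\overset{(a)}{\le}A_tl_t(x_t)+LA_t\gamma_t^2p_t^2+M\eta_tp_t+\omega\\
&\overset{(b)}{\le}A_{t-1}F(x_{t-1})+\eta_tF^*+\eta_t\inner{F'(y_t)}{z_t-x^*}+\tfrac14p_t^2+M\eta_tp_t+\omega .
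\end{align*}
Here $(a)$ is the upper bound in \eqref{ass_smooth}. Step $(b)$ uses $A_tx_t=A_{t-1}x_{t-1}+\eta_tz_t$, the inequality $l_t\le F$ on $X$, and \eqref{eq_basic}. The optimality condition of the projection reads
\[
\eta_t\inner{\widehat g_t}{z_t-x^*}\le\tfrac12\norm{z_{t-1}-x^*}^2-\tfrac12\norm{z_t-x^*}^2-\tfrac12p_t^2 .
\]
Substituting $F'(y_t)=\widehat g_t-e_t$, we obtain
\begin{align*}
\Phi_t-\Phi_{t-1}&\le\eta_t\inner{e_t}{x^*-z_{t-1}}+\eta_t(M+\norm{e_t})p_t-\tfrac14p_t^2+\omega\\
&\le\eta_t\inner{e_t}{x^*-z_{t-1}}+2\eta_t^2\norm{e_t}^2+2\eta_t^2M^2+\omega .
\end{align*}
By \eqref{cond_T} and \eqref{eq_basic}, the last two terms sum over $t\le T$ to at most $(\frac1{18}+\frac1{4096}+\frac1{192})R^2\le R^2/8$. The claim follows because $\Phi_0\le R^2/2$.
\end{proof}

Next we locate the queries and bound the noise level there. Define the nonrandom set
\[
\cN(R,T)=\big\{\Pi_X(w):\ w\in(h/\sqrt d)\mathbb Z^d,\ \norm{w-x^*}\le2R\big\}.
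\]
It does not depend on $x_0$, and it has at most $(4R\sqrt d/h+1)^d\le(65\sqrt d\,T^2)^d$ elements.

\begin{lemma}\label{lemma_query}
Suppose that, for some $c>0$,
\begin{align}\label{cond_A}
A\sigma\sqrt\epsilon\le cR,\qquad A\lambda\epsilon\le c^2 .
\end{align}
If $\Phi_i\le R^2$ for all $i<t$, then $y_t\in\cN(R,T)$ and $\eta_ts(y_t)\le7cR/(T\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
The points $z_0,\dots,z_{t-1}$ lie within $\sqrt2R$ of $x^*$, and so do their convex combinations $x_{t-1}$ and $w_t$. Hence $y_t\in\cN(R,T)$.

Suppose $\lambda>0$, so that $X=\RR^d$. Adding the upper bounds in \eqref{ass_smooth} at $x+v$ and $x-v$, and using $\Delta(x-v)\ge0$, gives
\begin{align}\label{eq_reflect}
\Delta(x+v)\le2\Delta(x)+L\norm v^2+2M\norm v .
\end{align}
For $t\ge2$ we have $\norm{y_t-x_{t-1}}\le2\sqrt2\gamma_tR+h\le3\gamma_tR$ and $A_t\le3A_{t-1}$. So \eqref{eq_reflect} with $x=x_{t-1}$, together with \eqref{eq_basic}, yields
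\[
A_t\Delta(y_t)\le6\Phi_{t-1}+9LA_t\gamma_t^2R^2+6M\eta_tR\le\big(6+\tfrac94+1\big)R^2\le10R^2 .
\]
For $t=1$ the same bound follows by taking $x=x^*$, since $\norm{y_1-x^*}\le3\gamma_1R$. Consequently, whether $\lambda=0$ or $\lambda>0$,
\[
\eta_t^2s(y_t)^2=\eta_t^2\sigma^2+\lambda A_t\gamma_t^2\cdot A_t\Delta(y_t)\le\frac{4A^2\sigma^2+40A\lambda R^2}{T^2}\le\frac{44c^2R^2}{\epsilon T^2}.\qedhere
\]
\end{proof}

These lemmas lead to a convergence guarantee for generic parameters. From now on, $c:=1/(168C_1)$.

\begin{proposition}\label{prop_generic}
Fix a data set for which all points of $\cN(R,T)$ are regular, and assume \eqref{cond_T} and \eqref{cond_A}. With probability at least $1-\delta$, the output of $\mathtt{RAC}(x_0,R,A,T,\delta)$ satisfies
\[
\Delta(x_T)\le R^2/A,
\]
and the run uses $\cO(T\Lambda\log(T/\delta))$ oracle calls, $2T$ projections and $\tO(Td)$ further operations.
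\end{proposition}

\begin{proof}
We analyze the \emph{truncated run}, which uses $\widetilde g_t$ in place of $\widehat g_t$, and compare it with the actual run at the end. Let $\tau_t$ be the level drawn at step $t$, and let $\cF_t$ be generated by the random bits of the first $t$ steps. Let $E_t\in\cF_{t-1}$ be the event that $\Phi_i\le R^2$ for all $i<t$. Put $e_t=\widetilde g_t-F'(y_t)$, $\bar e_t=\EE[e_t\mid\cF_{t-1}]$, $\theta=7C_1c=1/24$ and $q=\log(4/\delta)\ge1$. Recall that $T\ge B\Lambda q$.

On $E_t$, Lemma \ref{lemma_query} shows that $y_t$ is regular, and Proposition \ref{prop_mlg} gives
\begin{align}\label{eq_noise}
\eta_t\norm{\bar e_t}\le\frac{\theta R}T,\qquad \eta_t^2\norm{e_t}^2\le\frac{\theta^2R^2B\,2^{\tau_t}}{T^2},\qquad\norm{x^*-z_{t-1}}\le\sqrt2R .
\end{align}

We first control the levels. The variables $2^{\tau_t}/B$ are independent and lie in $[0,1]$, so \eqref{eq_level_moments} implies $\EE\exp(\sum_t2^{\tau_t}/B)\le\exp(2T\Lambda/B)$. By Markov's inequality, with probability at least $1-\delta/4$,
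\begin{align}\label{eq_level_sum}
\sum_{t=1}^T2^{\tau_t}\le2T\Lambda+Bq\le3T\Lambda .
\end{align}
The stated costs follow from \eqref{eq_level_sum}.

We next control the martingale differences $D_t=\mathbf 1_{E_t}\,\eta_t\inner{e_t-\bar e_t}{x^*-z_{t-1}}$. By \eqref{eq_level_moments} and \eqref{eq_noise},
\[
|D_t|\le\frac{2\sqrt2\,\theta R^2B}{T}\le U:=\frac{3\theta R^2}q,\qquad
\EE[D_t^2\mid\cF_{t-1}]\le\frac{2\theta^2R^4B\Lambda}{T^2}\le\frac{qU^2}{T}.
\]
Since $e^a\le1+a+a^2$ for $|a|\le1$, the submartingale $\exp(\sum_{i\le t}D_i/U)$ has expectation at most $e^q$ at time $T$. By Doob's maximal inequality, with probability at least $1-\delta/4$,
\begin{align}\label{eq_martingale}
\max_{t\le T}\sum_{i=1}^tD_i\le2qU=6\theta R^2 .
\end{align}

Assume \eqref{eq_level_sum} and \eqref{eq_martingale}. The event $E_1$ always holds. If $E_t$ holds, then so do $E_1,\dots,E_{t-1}$, and Lemma \ref{lemma_step} with \eqref{eq_noise} gives
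\[
\Phi_t\le\tfrac58R^2+6\theta R^2+\sqrt2\,\theta R^2+\frac{6\theta^2R^2B\Lambda}{T}\le\big(\tfrac58+8\theta+6\theta^2\big)R^2\le R^2 .
\]
By induction, all the events $E_t$ hold and $A\Delta(x_T)\le\Phi_T\le R^2$. In particular, every query of the truncated run is regular.

Finally, by Proposition \ref{prop_mlg}, the probability that $\widetilde g_t\ne\widehat g_t$ at some regular query of the truncated run is at most $3Te^{-\ell}=\delta/4$. Outside the three exceptional events, the actual run coincides with the truncated run.
\end{proof}

We now choose the parameters. In the statements below, probabilities are over both the clean sample and the algorithm, and $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{thrm_convex}
Suppose $\lambda=0$ and $\norm{x_0-x^*}\le R$. Run $\mathtt{RAC}(x_0,R,A,T,\delta)$ with $A=cR/(\sigma\sqrt\epsilon)$ and the least integer $T$ that satisfies \eqref{cond_T}, so that
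\[
T=\cO\bigg(\sqrt{\frac{LR}{\sigma\sqrt\epsilon}}+\frac{M^2}{\sigma^2\epsilon}+\frac r\epsilon\log\frac r\epsilon\,\log\frac1\delta\bigg).
\]
If $n\ge C\epsilon^{-1}[d\log(dT)+\log(1/\delta)]$, then with probability at least $1-2\delta$,
\[
F(x_T)-F^*\le\sigma R\sqrt\epsilon/c,
\]
and the run uses $\tO(T)$ oracle calls, $2T$ projections and $\tO(Td)$ further operations.
\end{theorem}

\begin{proof}
We have $\log|\cN(R,T)|=\cO(d\log(dT))$. By Lemma \ref{lemma_regular}, all points of $\cN(R,T)$ are regular with probability at least $1-\delta$. Condition \eqref{cond_A} holds by the choice of $A$, so Proposition \ref{prop_generic} applies.
\end{proof}

\begin{corollary}\label{cor_lipschitz}
Let $F$ be convex with subgradients $F'(x)$, let $\norm{x_0-x^*}\le R$, and suppose that $\EE\inner{g(x,\xi)}v^2\le G^2$ for all $x\in X$ and all unit vectors $v$. Assume that $n\ge2$ and
\[
\bar\epsilon:=\epsilon+C\,\frac{d\log n+\log(1/\delta)}n\le\epsilon_0 .
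\]
Then, with probability at least $1-2\delta$, one finds a point with excess risk $\cO(GR\sqrt{\bar\epsilon})$ using $\tO(n)$ oracle calls and projections, and $\tO(nd)$ further operations.
\end{corollary}

\begin{proof}
Since $\norm{F'(x)}\le G$, conditions \eqref{ass_smooth} and \eqref{ass_cov} hold with $L=\lambda=0$, $M=2G$, $\sigma=G$ and $r=d$. An $\epsilon$-corrupted sample is also $\bar\epsilon$-corrupted, so we may apply Theorem \ref{thrm_convex} with $\bar\epsilon$. We have $d/\bar\epsilon\le n$ and $\log(1/\delta)\le n$. Hence $T=\tO(n)$ and $\log(dT)=\cO(\log n)$, and the sample size condition holds once $C$ is large.
\end{proof}

Let us compare these bounds with what is possible. In terms of $\alpha=\sigma R\sqrt\epsilon$, the oracle complexity in Theorem \ref{thrm_convex} is \eqref{clean_rate} up to logarithmic factors. It is $\tO(d/\epsilon)$ whenever $M^2\le d\sigma^2$ and $LR\le\sigma d^2\epsilon^{-3/2}$. By the lower bounds of \cite{gao}, the risk in Corollary \ref{cor_lipschitz} is minimax optimal up to the logarithms in its second term. The same bounds show that $\Omega(d/\epsilon)$ oracle calls are necessary for risk $\cO(GR\sqrt\epsilon)$, because an algorithm that makes $N$ calls sees at most $N$ samples. Note also that $M$ does not enter the risk in Theorem \ref{thrm_convex}, whereas the nonsmooth bound of \cite{gao} has $\sigma$ plus the Lipschitz constant in place of $\sigma$.

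\subsection{Restarting for Strongly Convex Problems}

Assume now that, for some $\mu>0$,
\begin{align}\label{ass_growth}
\Delta(x)\ge\tfrac\mu2\norm{x-x^*}^2,\quad\forall x\in X,
\end{align}
as is the case when $F$ is $\mu$-strongly convex. Following the multistage scheme of \cite{gl2013}, we restart $\mathtt{RAC}$ with shrinking radii.

\begin{algorithm}[H]
\caption{$\mathtt{R\mbox{-}RAC}$: restarted method under condition \eqref{ass_growth}}\label{alg_restart}
\begin{algorithmic}
\STATE {\bf Input:} initial point $x_{(0)}\in X$, bound $R_0\ge\norm{x_{(0)}-x^*}$, confidence $\delta$.
\STATE Set $A=4/\mu$ and $R_*=A\sigma\sqrt\epsilon/c$. Let $S$ be the least positive integer with $2^{(S-1)/2}R_*\ge R_0$.
\STATE Set $T=\big\lceil\max\{8\sqrt{L/\mu},\ 144c^2M^2/(\sigma^2\epsilon),\ B\Lambda\log(4S/\delta)\}\big\rceil$.
\FOR{$k=1,\dots,S$}
\STATE $R_k=2^{(S-k)/2}R_*$, \quad $x_{(k)}=\mathtt{RAC}(x_{(k-1)},R_k,A,T,\delta/S)$.
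\ENDFOR
\STATE {\bf Output:} $x_{(S)}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thrm_sc}
Suppose that \eqref{ass_growth} holds and $\lambda\epsilon\le c^2\mu/4$. If $n\ge C\epsilon^{-1}[d\log(dT)+\log(S/\delta)]$, then with probability at least $1-2\delta$, Algorithm \ref{alg_restart} returns a point with
\[
F(x_{(S)})-F^*\le\frac{4\sigma^2\epsilon}{c^2\mu}.
\]
It uses
\[
\tO(ST)=\tO\bigg(\sqrt{\frac L\mu}+\frac{M^2}{\sigma^2\epsilon}+\frac r\epsilon\bigg)
\]
oracle calls and projections, and $\tO(STd)$ further operations.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma_regular}, all points of the nonrandom set $\bigcup_{k\le S}\cN(R_k,T)$ are regular with probability at least $1-\delta$. Fix such a data set. Since $R_k\ge R_*$, every stage satisfies \eqref{cond_A} and the bound on $T$ in \eqref{cond_T}, with confidence $\delta/S$.

Suppose that $\norm{x_{(k-1)}-x^*}\le R_k$, which is true for $k=1$. Proposition \ref{prop_generic} then gives $\Delta(x_{(k)})\le\mu R_k^2/4$ with conditional probability at least $1-\delta/S$. By \eqref{ass_growth}, this implies $\norm{x_{(k)}-x^*}^2\le R_k^2/2$, which is the hypothesis for the next stage. A union bound over the stages yields $\Delta(x_{(S)})\le\mu R_*^2/4=4\sigma^2\epsilon/(c^2\mu)$.
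\end{proof}

With $\alpha=\sigma^2\epsilon/\mu$, the complexity reads $\tO(\sqrt{L/\mu}+(M^2+r\sigma^2)/(\mu\alpha))$. Up to logarithms, this is the clean-data bound of \cite{gl2013}. Noise that grows with the optimality gap, as in \eqref{ass_cov}, has been studied for clean data in \cite{ws,ijll}. Measuring it by $\Delta(x)$, rather than by $L\norm{x-x^*}^2$, is what gives the threshold $\kappa\epsilon\lesssim1$ in the next section.

\section{Robust Regression}\label{sec_regression}

Here a sample is a pair $\xi=(a,b)\in\RR^d\times\RR$, the adversary replaces whole pairs, and $X=\RR^d$. An oracle call costs $\cO(d)$ operations, so the bounds above become running times.

We begin with least squares, $F(x)=\frac12\EE(\inner ax-b)^2$. Let $Q=\EE\,aa^\top$ satisfy $\mu I\preceq Q\preceq LI$, and write $\kappa=L/\mu$ and $\norm v_Q^2=v^\top Qv$. With $\zeta=b-\inner a{x^*}$ denoting the residual, assume that for some $H\ge1$ and $\nu>0$,
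\begin{align}\label{ass_regression}
\EE\inner av^4\le H\norm v_Q^4,\qquad\EE\,\zeta^2\inner av^2\le\nu^2\norm v_Q^2,\qquad\forall v\in\RR^d .
\end{align}
The second condition holds whenever $\zeta$ is independent of $a$ and $\EE\zeta^2\le\nu^2$.

\begin{theorem}\label{thrm_ls}
Assume \eqref{ass_regression}, $\norm{x^*}\le R_0$ and $H\kappa\epsilon\le c^2/16$. Then $n=\tO(d/\epsilon)$ corrupted samples suffice for Algorithm \ref{alg_restart} to return, in time $\tO(d^2/\epsilon)$ and with probability at least $1-2\delta$, a point $\widehat x$ with
\[
\norm{\widehat x-x^*}_Q\le4\nu\sqrt{\kappa\epsilon}/c .
\]
\end{theorem}

\begin{proof}
We have $\Delta(x)=\frac12\norm{x-x^*}_Q^2$, so \eqref{ass_smooth} holds with $M=0$, and \eqref{ass_growth} holds as well. The stochastic gradient is $g(x,\xi)=(\inner a{x-x^*}-\zeta)a$. By the Cauchy--Schwarz inequality and \eqref{ass_regression},
\[
\EE\inner{g(x,\xi)}v^2\le2\,\EE\big[\inner a{x-x^*}^2\inner av^2\big]+2\,\EE\big[\zeta^2\inner av^2\big]\le\big(4H\Delta(x)+2\nu^2\big)\norm v_Q^2 .
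\]
Hence \eqref{ass_cov} holds with $\sigma^2=2L\nu^2$, $\lambda=4HL$ and $r=d$, and we have $\lambda\epsilon\le c^2\mu/4$. Since $\kappa\le1/\epsilon$, we get $T=\tO(d/\epsilon)$. Theorem \ref{thrm_sc} with $x_{(0)}=0$ now gives $\norm{\widehat x-x^*}_Q^2=2\Delta(\widehat x)\le16\nu^2\kappa\epsilon/c^2$.
\end{proof}

Next let $F(x)=\EE\,\phi(\inner ax,b)+\frac\mu2\norm x^2$, where $\mu>0$ and $\phi$ is convex and $1$-Lipschitz in its first argument. We assume that $F$ is finite and that a subgradient $\phi'$ can be computed at unit cost. The logistic and hinge losses are examples.

\begin{theorem}\label{thrm_glm}
Suppose $\EE\,aa^\top\preceq G^2I$. Then $n=\tO(d/\epsilon)$ corrupted samples suffice for Algorithm \ref{alg_restart} to return, in time $\tO(d^2/\epsilon)$ and with probability at least $1-2\delta$, a point $\widehat x$ with
\[
F(\widehat x)-F^*=\cO(G^2\epsilon/\mu),\qquad\norm{\widehat x-x^*}=\cO(G\sqrt\epsilon/\mu).
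\]
The hidden logarithms depend only on $d$, $\epsilon$ and $\delta$.
\end{theorem}

\begin{proof}
Take $g(x,\xi)=\phi'(\inner ax,b)a+\mu x$. The first term has second moment matrix at most $G^2I$, so its mean has norm at most $G$. Thus \eqref{ass_smooth}, \eqref{ass_cov} and \eqref{ass_growth} hold with $L=\mu$, $M=2G$, $\sigma=G$, $\lambda=0$ and $r=d$. Moreover, $\norm{x^*}\le G/\mu$. With $x_{(0)}=0$ and $R_0=G/\mu$, we get $S=\cO(\log(1/\epsilon))$ and $T=\tO(d/\epsilon)$. The claims follow from Theorem \ref{thrm_sc} and \eqref{ass_growth}.
\end{proof}

Theorem \ref{thrm_ls} combines the better error and corruption threshold of the two linear regression algorithms in \cite{jlst} with the smaller sample size, and it is faster than both. Statistical query and low-degree lower bounds in \cite{abcs} suggest that neither the error $\sqrt{\kappa\epsilon}$ nor the restriction $\kappa\epsilon\lesssim1$ can be improved in general by efficient algorithms with $\tO(d)$ samples. In Theorem \ref{thrm_glm}, put $\kappa=\max\{1,G^2/\mu\}$. The same distance guarantee is obtained in \cite{jlst} for smooth $\phi$, in time $\tO(nd\sqrt\kappa)$ and under the condition $\kappa^2\epsilon\lesssim1$. For nonsmooth $\phi$, that paper minimizes a Moreau envelope and pays a further factor $1/\epsilon$ in time. Theorem \ref{thrm_glm} needs neither smoothing nor any relation between $\kappa$ and $\epsilon$.

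\section{Concluding Remarks}

We have shown that adversarial contamination increases the oracle complexity of accelerated stochastic approximation by only logarithmic factors, for all accuracies down to the minimax risk. This yields nearly linear running times for Lipschitz convex problems, generalized linear models and heavy-tailed least squares. Our constants are large, and the method requires bounds on the problem parameters. We also do not claim that the terms involving $L$ and $M$ are optimal when they exceed $d/\epsilon$. Whether they can be removed in that regime without losing nearly linear time remains open.

\appendix

\section{Supplementary Proof}\label{sec_supp}

We use two standard inequalities. The first is the matrix Chernoff bound \cite[Theorem 5.1.1]{tropp}. If $Y_i$ are independent positive semidefinite $d\times d$ matrices with $\norm{Y_i}\le\beta$, then
\[
\EE\Big\|\sum_iY_i\Big\|\le(e-1)\Big\|\sum_i\EE Y_i\Big\|+\beta\log d .
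\]
The second is Talagrand's inequality for control by two points \cite[Theorem 3.1.1]{talagrand}. Let $w=(w_1,\dots,w_n)$ have independent coordinates, and let $\mathcal A$ be a measurable set. Then, with probability at least $1-2^{-k}\,\PP(w\in\mathcal A)^{-2}$, there exist $w',w''\in\mathcal A$ such that $w_i\in\{w_i',w_i''\}$ for all but at most $k$ indices.

\begin{proof}[Proof of Lemma \ref{lemma_regular}]
Fix $x\in\cN$, and let $w_i=(g(x,\xi_i)-F'(x))/s(x)$ be the normalized \emph{clean} errors. They are independent and centered, with $\EE\,w_iw_i^\top\preceq I$ and $\EE\norm{w_i}^2\le r\le d$. Let $\beta=d/\epsilon$, so that $\PP(\norm{w_i}^2>\beta)\le\epsilon$. Since $\beta\log d\le n$, the matrix Chernoff bound gives
\[
\EE\Big\|\sum_{i:\,\norm{w_i}^2\le\beta}w_iw_i^\top\Big\|\le3n .
\]
Let $\mathcal A$ be the set of sequences $w$ for which
\[
\big|\{i:\norm{w_i}^2>\beta\}\big|\le6\epsilon n,\qquad\sum_i\norm{w_i}^2\le6rn,\qquad\Big\|\sum_{i:\,\norm{w_i}^2\le\beta}w_iw_i^\top\Big\|\le18n .
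\]
By Markov's inequality, each condition fails with probability at most $1/6$, so $\PP(w\in\mathcal A)\ge1/2$. Hence, with probability at least $1-4\cdot2^{-\epsilon n}$, there are $w',w''\in\mathcal A$ that match $w$ at all but $\epsilon n$ indices.

Given any choice of the adversary, let $I$ consist of the uncorrupted indices $i$ with $w_i\in\{w_i',w_i''\}$ and $\norm{w_i}^2\le\beta$. At most $(1+1+12)\epsilon n$ indices are excluded, and
\begin{align}\label{eq_second_moments}
\sum_{i\in I}\norm{w_i}^2\le12rn,\qquad\Big\|\sum_{i\in I}w_iw_i^\top\Big\|\le36n .
\end{align}
Since $|I|\ge n/2$, this proves the two covariance bounds in Definition \ref{def_regular}.

For the mean, let $\psi(t)=\max\{-1,\min\{t,1\}\}$, and note that $|t-\psi(t)|\le t^2$. For a unit vector $v$, put $Z_i=\psi(\sqrt\epsilon\inner v{w_i})$. Then $\EE Z_i\le\epsilon$ and $\EE Z_i^2\le\epsilon$, so $\EE e^{Z_i}\le e^{2\epsilon}$ and $\PP(\sum_iZ_i>3\epsilon n)\le e^{-\epsilon n}$. Take a $\frac12$-net of the unit sphere with at most $5^d$ points. With probability at least $1-5^de^{-\epsilon n}$, we have $\sum_iZ_i\le3\epsilon n$ for every $v$ in the net. For these $v$, \eqref{eq_second_moments} gives
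\[
\sqrt\epsilon\sum_{i\in I}\inner v{w_i}\le\sum_{i=1}^nZ_i+(n-|I|)+\epsilon\sum_{i\in I}\inner v{w_i}^2\le(3+14+36)\,\epsilon n .
\]
It follows that $\norm{\sum_{i\in I}w_i}\le106\sqrt\epsilon\,n$, and so $\norm{\bar v-F'(x)}\le212\,s(x)\sqrt\epsilon$.

Both events used above depend only on the clean sample. A union bound over $\cN$ leaves a failure probability of at most $|\cN|\,(4\cdot2^{-\epsilon n}+5^de^{-\epsilon n})$, which is at most $\delta$ when $C$ is large enough.
\end{proof}

\end{document}
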